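\documentclass[a4paper,11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{de}{Definition}[section]
\newtheorem{theo}[de]{Theorem}
\newtheorem{prop}[de]{Proposition}
\newtheorem{lemma}[de]{Lemma}
\newtheorem{main}{Theorem}
\theoremstyle{remark}
\newtheorem{rk}[de]{Remark}

\newcommand{\Out}{\mathrm{Out}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cala}{\mathcal{A}}
\newcommand{\calc}{\mathcal{C}}
\newcommand{\calm}{\mathcal{M}}
\newcommand{\calr}{\mathcal{R}}
\newcommand{\calu}{\mathcal{U}}

\title{A cocompact model for $\Out(F_N)$ which compactifies\\ to an absolute retract}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that $\Out(F_N)$ acts on a compact absolute retract, properly and cocompactly on the complement of an invariant $Z$-set. One can take the space to be the Hilbert cube and the action to be amenable. Every arithmetic subgroup of a semisimple group also acts properly and cocompactly on the complement of an invariant $Z$-set in a compact absolute retract, which in this case is finite-dimensional. The proof for $\Out(F_N)$ rests on an analogue of Minkowski's reduction theory in a convex cone of currents. This also shows that cycles in the spine of outer space have fillings of linear multiplicity.
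\end{abstract}

\section*{Introduction}

Bestvina and Horbez \cite{BH} compactified outer space $CV_N$ to an absolute retract by adding a $Z$-set, in such a way that the action of $\Out(F_N)$ extends. Their model was the compactification of the Rips complex of a hyperbolic group \cite{BM}. One feature of that model is missing, because the action on $CV_N$ is not cocompact. Cocompactness is what makes the shape of the boundary an invariant of the group. The purpose of this paper is to construct an equivariant compactification of a cocompact model. The method applies equally to arithmetic groups, where the visual compactification of the symmetric space has the same defect.

\medskip

Here is the terminology. All compactifications will be metrizable. A compact metrizable space is an \emph{absolute retract} (AR) if it is homeomorphic to a retract of the Hilbert cube. Equivalently, it is a contractible absolute neighborhood retract (ANR). A closed subset $Z$ of a compact metrizable space $\overline Y$ is a \emph{$Z$-set} if some homotopy $H_t:\overline Y\to\overline Y$ starts at the identity and avoids $Z$ for all $t>0$. Given a group $G$, consider the following conditions on a pair $(\overline Y,Z)$.
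\begin{enumerate}
\item[(1)] The space $\overline Y$ is a compact AR, and $Z$ is a $Z$-set in it.
\item[(2)] The group $G$ acts properly and cocompactly on $Y=\overline Y\setminus Z$.
\item[(3)] This action extends to an action on $\overline Y$ by homeomorphisms.
\item[(4)] The diameters in $\overline Y$ of the translates of any compact subset of $Y$ tend to $0$.
\end{enumerate}
Conditions (1), (2) and (4) define Bestvina's $\mathcal Z$-structures \cite{Bes}, and all four define the $E\mathcal Z$-structures of Farrell and Lafont \cite{FL}. A pair satisfying (1), (2) and (3) is a \emph{weak $E\mathcal Z$-structure} \cite{Gui}. Following Dranishnikov \cite{Dra}, we allow $G$ to have torsion and $\overline Y$ to have infinite dimension. The question of which groups have such a structure goes back to \cite{BM} and \cite{Geo}; see the introduction of \cite{Gui}.

\begin{main}\label{main-out}
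For every $N\ge 2$, the group $\Out(F_N)$ has a weak $E\mathcal Z$-structure $(\overline Y,Z)$. It can be chosen so that $\overline Y$ is the Hilbert cube and the action on $\overline Y$ is topologically amenable.
\end{main}

\begin{main}\label{main-arith}
Let $\Gamma$ be an arithmetic subgroup of a connected semisimple algebraic group over $\mathbb Q$, for example $\mathrm{SL}_n(\mathbb Z)$. Then $\Gamma$ has a weak $E\mathcal Z$-structure $(\overline Y,Z)$ in which $\dim\overline Y$ is at most the dimension of the associated symmetric space.
\end{main}

The closest earlier results each lack one of the conditions (1)--(3). The compactification of \cite{BH} lacks cocompactness. The bordifications of Borel--Serre \cite{BS} and Bestvina--Feighn \cite{BF} are cocompact, but they are not compact. Guilbault \cite[Theorem C]{Gui} obtained (1) and (2) for every group of type F which is simply connected at infinity. By \cite{BF}, this covers the torsion-free subgroups of finite index in $\Out(F_N)$ for $N\ge3$, but it gives no action on the boundary. Goldfarb \cite{Gol} compactified the Borel--Serre spaces of some arithmetic groups, aiming at \v Cech acyclicity rather than at (1). For mapping class groups, Hamenst\"adt \cite{Ham} and Durham--Minsky--Sisto \cite{DMS} obtained all four conditions. They use hierarchical hyperbolicity, which fails for $\Out(F_N)$ when $N\ge3$.

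\medskip

Both theorems come from one principle (Theorem~\ref{general}): a group which acts semialgebraically on a contractible space, with a semialgebraic Siegel set, has a weak $E\mathcal Z$-structure. We compactify the space by means of bounded semialgebraic functions. This is a metrizable version of the real spectrum and semialgebraic Stone--\v Cech compactifications \cite{Bru,FG}. The triangulation theorem forces the result to be an AR. The cusp of the Siegel set is filled in with points at which the action is still proper, and this is the source of cocompactness.

To apply this principle to $\Out(F_N)$, we replace outer space by a convex cone $\calm$. Its points are the summable systems of positive weights on the conjugacy classes of maximal cyclic subgroups of $F_N$, and it carries a tower of projections onto polyhedral cones. To a rose $R$ we associate the set $V_R$ of weight systems whose total length in $R$ is not decreased by any Whitehead move.

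\begin{main}\label{main-red}
The sets $V_R$ cover $\calm$ and are permuted transitively by $\Out(F_N)$. Each of them is defined in $\calm$ by finitely many linear inequalities. For every rose $R$, only finitely many $g\in\Out(F_N)$ satisfy $gV_R\cap V_R\ne\emptyset$.
\end{main}

The substance lies in the last assertion, which fails if zero weights are allowed. Its proof combines Whitehead's moves \cite{Whi}, viewed as cuts as in \cite{RVW}, with the uncrossing of minimal cuts due to Gomory--Hu \cite{GH} and Dicks--Dunwoody \cite{DD}.

\medskip

These results fall short of an $E\mathcal Z$-structure: we do not obtain Condition~(4). Moreover, the space in Theorem~\ref{main-out} has infinite dimension, unlike that of \cite{BH}. We can, however, prove a metric consequence of Condition~(4); see Remark~\ref{necessary}. Let $K_N$ be the spine of outer space \cite{CV}. For $N\ge3$, loops in $K_N$ may require fillings of exponential area \cite{HM}. Nevertheless, no single simplex needs to be used more than linearly often.

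\begin{main}\label{main-fill}
For every $N\ge2$ there is a constant $C$ such that every real simplicial cycle $z$ of positive dimension in $K_N$ bounds a finite real chain $c$ with $\|c\|_\infty\le C\|z\|_1$.
\end{main}

\noindent\textit{Question:} Does $\Out(F_N)$, or $\mathrm{SL}_n(\mathbb Z)$, satisfy all of (1)--(4)? Can (1)--(3) be achieved for $\Out(F_N)$ in finite dimension?

\setcounter{tocdepth}{1}
\tableofcontents

\section{A reduction theory for $\Out(F_N)$}\label{sec-red}

\subsection{Review: cuts, weights and roses}

\paragraph*{Cuts.} Fix $N\ge2$. A \emph{cut} is a clopen subset $U\subseteq\partial F_N$ such that $U$ and its complement $U^c$ are nonempty. It \emph{separates} two points if it contains exactly one of them. The \emph{corners} of two cuts $U,V$ are the sets
\[
U\cap V,\qquad U^c\cap V^c,\qquad U\cap V^c,\qquad U^c\cap V.
\]
The first two are \emph{opposite}, and so are the last two. The cuts \emph{cross} if all four corners are nonempty.

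\paragraph*{Weights.} Let $\calc$ be the set of conjugacy classes of maximal cyclic subgroups of $F_N$. A \emph{line} of $c\in\calc$ is the unordered pair of fixed points in $\partial F_N$ of a subgroup in the class $c$. Fix a basis of $F_N$, and let $|c|$ be the cyclically reduced length of a generator. Set
\[
\calm=\Bigl\{\mu:\calc\to(0,\infty)\ \Bigm|\ \sum_{c\in\calc}\mu(c)|c|<\infty\Bigr\}.
\]
This is a convex subset of a weighted $\ell^1$-space, and we give it the norm topology. The group $\Out(F_N)$ acts on it by bounded linear maps. Its points are particular geodesic currents of full support.

For disjoint clopen sets $A,B\subseteq\partial F_N$, let $n_c(A,B)$ be the number of lines of $c$ with one endpoint in $A$ and the other in $B$. All these lines cross a finite set of edges of the Cayley tree that depends only on $A$ and $B$. Hence $n_c(A,B)/|c|$ is bounded, and
\[
\mu(A,B)=\sum_{c\in\calc}\mu(c)\,n_c(A,B)
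\]
is a continuous linear function of $\mu$. It is symmetric, $F_N$-invariant and finitely additive in $A$ and $B$. Since the pairs of fixed points of elements of $F_N$ are dense among all pairs, we have $\mu(A,B)>0$ whenever $A$ and $B$ are nonempty.

The \emph{weight} of a cut is $\mu(U)=\mu(U,U^c)$. If $U$ and $V$ cross, additivity gives
\[
\mu(U)+\mu(V)=\mu(U\cap V)+\mu(U\cup V)+2\mu(U\cap V^c,U^c\cap V).
\]
The same holds with $V^c$ in place of $V$. Therefore any two opposite corners $C,C'$ of crossing cuts satisfy
\begin{equation}\label{submod}
\mu(C)+\mu(C')<\mu(U)+\mu(V).
\end{equation}

\paragraph*{Roses.} By a \emph{rose} we mean the Cayley tree of a basis of $F_N$, up to equivariant isomorphism. The group $\Out(F_N)$ acts transitively on roses, with finite stabilizers. We write $R_0$ for the rose of our fixed basis.

An oriented edge $e$ of a rose determines the cut $U_e$ made of the ends that lie ahead of $e$. A cut \emph{crosses $e$} if it crosses $U_e$. Being clopen, a cut crosses only finitely many edges. The \emph{successor} $e^+$ of $e$ is the $F_N$-translate of $e$ which starts at the terminal vertex of $e$. Iterating in both directions gives an oriented line through $e$, the \emph{axis} of $e$. A \emph{vertex cut} at a vertex $v$ is a cut which is a union of sets $U_f$, with $f$ starting at $v$.

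\begin{lemma}\label{vertex-cut}
Let $V$ be a cut which crosses no edge of a rose $R$. Let $(e_i)_{i\in\mathbb Z}$ be an oriented line in $R$ going from a point $\eta\notin V$ to a point $\xi\in V$. Then for some $i$ we have $U_{e_{i+1}}\subseteq V\subseteq U_{e_i}$, and $V$ is a vertex cut at the terminal vertex of $e_i$.
\end{lemma}

\begin{proof}
For each $i$ we have $\xi\in V\cap U_{e_i}$ and $\eta\notin V\cup U_{e_i}$, so one of the sets $V$, $U_{e_i}$ contains the other. The inclusion $U_{e_i}\subseteq V$ holds for large $i$ and fails for very negative $i$. Take the largest $i$ for which it fails. Let $f$ be an edge leaving the line at the terminal vertex of $e_i$. Then $U_f^c$ contains both $\xi$ and $\eta$. As $V$ does not cross $f$, the set $U_f$ lies in $V$ or in $V^c$.
\end{proof}

The translation length of $c\in\calc$ in $R$ is $\|c\|_R=\sum_e n_c(U_e,U_e^c)$, where $e$ runs over representatives of the $N$ orbits of unoriented edges. Thus
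\begin{equation}\label{length}
\ell_\mu(R):=\sum_{c\in\calc}\mu(c)\|c\|_R=\sum_e\mu(U_e).
\end{equation}
Let $\calc_0\subseteq\calc$ be the finite set of classes with $|c|\le2$.

\begin{lemma}\label{proper}
For every $L$, only finitely many roses $R$ satisfy $\|c\|_R\le L$ for all $c\in\calc_0$.
\end{lemma}

\begin{proof}
In such a rose, the axes of the elements of the fixed basis are pairwise at distance at most $L$. By Helly's property for subtrees, some vertex is within distance $L$ of all of them. Each basis element moves this vertex by at most $3L$. So, up to conjugation, the fixed basis consists of words of length at most $3L$ in a basis defining $R$. This leaves finitely many possibilities.
\end{proof}

Two roses $R,R'$ are \emph{compatible} if no cut $U_{e'}$, with $e'$ an edge of $R'$, crosses an edge of $R$.

\begin{lemma}\label{compatible}
Every rose is compatible with only finitely many roses.
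\end{lemma}

\begin{proof}
If $R'$ is compatible with $R$, then each cut $U_{e'}$ of $R'$ is a vertex cut of $R$ by Lemma~\ref{vertex-cut}. There are finitely many $F_N$-orbits of such cuts. This bounds $\|c\|_{R'}$ for $c\in\calc_0$, and Lemma~\ref{proper} applies.
\end{proof}

\subsection{Minimal cuts do not cross.}

Let $\mu\in\calm$. A cut $U$ is \emph{$\mu$-minimal for $\{\xi,\eta\}$} if it separates $\xi$ and $\eta$, and has least weight among the cuts that do. It is \emph{$\mu$-minimal} if this holds for some pair.

\begin{lemma}\label{no-cross}
Two $\mu$-minimal cuts never cross.
\end{lemma}

\begin{proof}
Suppose that $U$ is minimal for $\{\xi,\eta\}$, that $V$ is minimal for $\{\xi',\eta'\}$, and that they cross. Let $P$ be the set of the two corners containing $\xi$ and $\eta$. Each of them separates $\xi$ from $\eta$, so it has weight at least $\mu(U)$. Define $P'$ similarly from $\xi',\eta'$; its members have weight at least $\mu(V)$. By \eqref{submod}, no member of $P$ is opposite to a member of $P'$.

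If both members of $P$ lie on one side of $V$, their opposites are the two corners on the other side. One of these is in $P'$, a contradiction. So $P$ is a pair of opposite corners, and $P'$ must be the other such pair. The weights of the four corners then add up to at least $2\mu(U)+2\mu(V)$. This contradicts \eqref{submod}, applied to both pairs.
\end{proof}

\subsection{Reduced roses, and proof of Theorem~\ref{main-red}}

\begin{de}\label{def-reduced}
A rose $R$ is \emph{$\mu$-reduced} if $\mu(W)\ge\mu(U_e)$ for every oriented edge $e$ and every vertex cut $W$ at the terminal vertex of $e$ such that $U_{e^+}\subseteq W\subseteq U_e$. We let $V_R$ be the set of all $\mu\in\calm$ for which $R$ is $\mu$-reduced.
\end{de}

By $F_N$-invariance, these are finitely many linear inequalities on $\mu$. In particular $V_R$ is closed.

\begin{lemma}\label{exists}
For every $\mu\in\calm$, the function $\ell_\mu$ attains its minimum on the set of roses, and every minimizer is $\mu$-reduced. Only finitely many roses occur as minimizers when $\mu$ varies in a small enough neighborhood of a given point.
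\end{lemma}

\begin{proof}
On a small neighborhood, $\ell_\mu(R_0)$ is bounded above and the weights of the classes in $\calc_0$ are bounded away from $0$. By Lemma~\ref{proper}, the roses with $\ell_\mu(R)\le\ell_\mu(R_0)$ then lie in a fixed finite set. This gives existence and local finiteness.

Let $R,e,W$ be as in Definition~\ref{def-reduced}, and let $v$ be the terminal vertex of $e$. Equivariantly replace $v$ by a new edge. Attach the edges $f$ with $U_f\subseteq W$ to one of its endpoints, and the remaining edges at $v$ to the other. The new edge determines the cut $W$. The quotient graph now has two vertices, which are joined by the image of $e$. Collapsing the orbit of $e$ therefore yields a rose $R'$; this is a Whitehead move. By \eqref{length},
\[
\ell_\mu(R')=\ell_\mu(R)-\mu(U_e)+\mu(W).
\]
So $\mu(W)\ge\mu(U_e)$ if $R$ is a minimizer.
\end{proof}

\begin{prop}\label{edges-minimal}
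Let $R$ be a $\mu$-reduced rose and let $e$ be an edge of $R$. Then $U_e$ is $\mu$-minimal for the two ends of the axis of $e$. Consequently, any two $\mu$-reduced roses are compatible.
\end{prop}

\begin{proof}
Let $V$ be a cut separating the two ends of the axis. We prove that $\mu(V)\ge\mu(U_e)$ by induction on the number of edges crossed by $V$. We may replace $V$ by $V^c$ at will. If $V$ crosses no edge, the inequality follows from Lemma~\ref{vertex-cut}, applied to the axis, and from Definition~\ref{def-reduced}.

Otherwise, choose an oriented edge $f$ crossed by $V$ as follows. If $V$ crosses an edge outside the axis, take one farthest from the axis and orient it away from the axis. If not, take the last edge of the axis crossed by $V$. In both cases $V$ crosses no edge ahead of $f$.

Let $f'$ be an edge that immediately follows $f$ without backtracking. The set $U_{f'}^c$ contains $U_f^c$, so it meets both $V$ and $V^c$. Hence $U_{f'}$ lies in $V$ or in $V^c$. We may assume that $U_{f^+}\subseteq V$. Then $V\cap U_f$ is a vertex cut lying between $U_{f^+}$ and $U_f$, so $\mu(V\cap U_f)\ge\mu(U_f)$. By \eqref{submod}, the cut $V'=V\cup U_f$ satisfies $\mu(V')<\mu(V)$.

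The cut $V'$ still separates the two ends of the axis. Indeed, if $f$ is outside the axis, then $U_f$ contains neither end. If $f$ is on the axis, then the only end in $U_f$ belongs to $U_{f^+}\subseteq V$.

Finally, $V'$ crosses fewer edges than $V$. It crosses neither $f$ nor any edge ahead of $f$. Any other edge $h$ can be oriented so that $U_f\subseteq U_h$. Then $U_h$ meets both $V$ and $V^c$, while $V$ and $V'$ agree on $U_h^c$. So if $V'$ crosses $h$, then so does $V$. By induction, $\mu(V)>\mu(V')\ge\mu(U_e)$.

The last assertion now follows from Lemma~\ref{no-cross}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-red}]
The sets $V_R$ cover $\calm$ by Lemma~\ref{exists}, and $gV_R=V_{gR}$. If $gV_R$ meets $V_R$, then $gR$ is compatible with $R$ by Proposition~\ref{edges-minimal}. Lemma~\ref{compatible} and the finiteness of the stabilizer of $R$ leave finitely many possibilities for $g$.
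\end{proof}

\section{Semialgebraic towers and Siegel sets}\label{sec-tower}

\subsection{Definitions}

Our reference for semialgebraic geometry is \cite{vdD}.

\begin{de}
A \emph{semialgebraic tower} on a topological space $M$ is a sequence of continuous maps $p_k:M\to M_k$ to semialgebraic sets, such that for every $k$:
\begin{enumerate}
\item[(T1)] the map $p_k$ is the composition of $p_{k+1}$ with a semialgebraic map;
\item[(T2)] the map $p_k$ has a continuous section $s_k$, and there is a homotopy from $\mathrm{id}_M$ to $s_kp_k$ that preserves every fiber of $p_k$.
\end{enumerate}
A continuous function on $M$, or a subset of $M$, is \emph{definable} if it is the pullback under some $p_k$ of a semialgebraic function or subset. An action on $M$ by homeomorphisms is \emph{definable} if it preserves the set of definable functions.
\end{de}

By (T1), finitely many definable functions always factor through a common $M_k$. By (T2), the induced functions on $M_k$ are continuous, and the preimage in $M$ of any contractible subset of $M_k$ is contractible. A semialgebraic set carries the constant tower $M_k=M$.

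\begin{de}
A \emph{Siegel set} for a definable action of $G$ on $M$ is an open definable subset $O\subseteq M$ such that $GO=M$ and the set $\{g\in G\mid gO\cap O\neq\emptyset\}$ is finite.
\end{de}

\subsection{The cone $\calm$ carries a tower and a Siegel set.}

For $k\ge1$, let $W_k$ be the set of reduced words of length $k$ in the fixed basis. For $w\in W_k$, let $p_k(\mu)(w)$ be the total $\mu$-weight of the lines that contain the segment $[1,w]$ of $R_0$. For $k\ge2$, let $M_k$ be the set of functions $x:W_k\to(0,\infty)$ such that
\begin{equation}\label{kirchhoff}
x(w)=x(w^{-1})\quad(w\in W_k),\qquad \sum_a x(au)=\sum_a x(ua)\quad(u\in W_{k-1}).
\end{equation}
Each sum runs over the letters $a$ for which the word is reduced. Then $M_k$ is a convex semialgebraic set, open in the linear subspace defined by \eqref{kirchhoff}, and $p_k(\calm)\subseteq M_k$. These are the frequency coordinates of Kapovich \cite{Kap}.

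\begin{prop}\label{tower}
The maps $p_k:\calm\to M_k$, for $k\ge2$, form a semialgebraic tower. Every function $\mu\mapsto\mu(A,B)$ is a linear function of some $p_k(\mu)$, and the action of $\Out(F_N)$ is definable.
\end{prop}

\begin{proof}
Property (T1) follows from the identity $p_k(\mu)(w)=\sum_a p_{k+1}(\mu)(wa)$.

We next show that $p_k$ is onto. Let $x\in M_k$ and $\mu_0\in\calm$. For small $\varepsilon>0$, the function $x'=x-\varepsilon p_k(\mu_0)$ is positive and satisfies \eqref{kirchhoff}. Consider the directed graph with vertex set $W_{k-1}$ in which each $w\in W_k$ is an edge from its prefix to its suffix. Then $x'$ is a circulation on this graph, hence a nonnegative combination of directed cycles. Each cycle reads a cyclically reduced word. As $x'$ is symmetric, we may average this expression with its image under inversion. This writes $x'$ as $p_k(\nu)$ for a finitely supported $\nu:\calc\to[0,\infty)$. Thus $x=p_k(\varepsilon\mu_0+\nu)$.

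Every point of $M_k$ lies in the interior of a top-dimensional simplex with vertices in $M_k$. Lifting these vertices gives an affine local section of $p_k$. The fibers of $p_k$ are convex, so a partition of unity glues the local sections into a continuous section $s_k$. The straight-line homotopy from the identity to $s_kp_k$ proves (T2).

Let $A,B$ be disjoint clopen sets, and partition both into cuts of the form $U_e$, with $e$ an edge of $R_0$. The lines joining two disjoint cuts $U_e,U_f$ are exactly the lines containing the segment between the terminal vertices of $e$ and $f$. So $\mu(A,B)$ is a finite sum of coordinates of the maps $p_j$, hence a linear function of $p_k(\mu)$ for large $k$. Conversely, every coordinate of $p_k$ has the form $\mu(A,B)$. Automorphisms of $F_N$ act on $\partial F_N$ by homeomorphisms, so they permute the functions of this form. Hence the action is definable.
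\end{proof}

\begin{prop}\label{siegel}
The set $O$ of all $\mu\in\calm$ such that every $\mu$-reduced rose is compatible with $R_0$ is a Siegel set for $\Out(F_N)$.
\end{prop}

\begin{proof}
Let $\calr_1$ be the set of roses compatible with $R_0$, and let $\calr_2$ be the set of roses compatible with a member of $\calr_1$. Both are finite by Lemma~\ref{compatible}. By Lemma~\ref{exists} and Proposition~\ref{edges-minimal},
\[
O=\bigcup_{R\in\calr_1}V_R\ \setminus\bigcup_{R\in\calr_2\setminus\calr_1}V_R .
\]
So $O$ is definable by Proposition~\ref{tower}.

Every $\mu$-reduced rose is compatible with a minimizer of $\ell_\mu$. By Lemmas~\ref{exists} and~\ref{compatible}, the closed sets $V_R$ therefore form a locally finite family. The complement of $O$ is the union of those with $R\notin\calr_1$, so $O$ is open.

The translates of $O$ cover $\calm$, because $O$ contains $V_{R_0}$. If $\mu\in gO\cap O$, then any $\mu$-reduced rose is compatible with both $R_0$ and $gR_0$. So $gR_0\in\calr_2$, which leaves finitely many possibilities for $g$.
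\end{proof}

\subsection{Good partitions of unity}

Let $M$ carry a semialgebraic tower. A \emph{good partition of unity} is a finite family of definable functions $\lambda_i:M\to[0,1]$ with sum $1$, such that every nonempty intersection of sets $\{\lambda_i>0\}$ is contractible.

\begin{lemma}\label{good}
Let $f_1,\dots,f_m:M\to[0,1]$ be definable functions that factor through $M_k$, and let $\varepsilon>0$. There is a good partition of unity $(\lambda_i)$ such that each $f_j$ varies by at most $\varepsilon$ on each set $\{\lambda_i>0\}$, and no point lies in more than $\dim M_k+1$ of these sets.
\end{lemma}

\begin{proof}
By (T2) we may assume that $M=M_k$. Cover $[0,1]^m$ by finitely many open boxes of side $\varepsilon$, and let $B_1,\dots,B_r\subseteq M$ be their preimages under $(f_1,\dots,f_m)$. By the triangulation theorem \cite[Chapter 8]{vdD}, we may identify $M$ semialgebraically with a union of open simplices of a finite simplicial complex $K$, so that each $B_l$ is a union of open simplices. Let $P$ be the set of open simplices contained in $M$.

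For $\sigma\in P$, let $b_\sigma$ be the barycentric coordinate, in the barycentric subdivision $K'$, of the barycenter $\hat\sigma$. It is positive on $\sigma$. So the functions $\lambda_\sigma=b_\sigma/\sum_{\tau\in P}b_\tau$ form a continuous semialgebraic partition of unity on $M$.

Suppose that the sets $\{\lambda_{\sigma_i}>0\}$, for distinct $\sigma_0,\dots,\sigma_q\in P$, have nonempty intersection $I$. After reordering, $\sigma_0<\dots<\sigma_q$ is a chain of faces, so $q\le\dim M$. Choose a point $x_0$ in the open simplex of $K'$ spanned by $\hat\sigma_0,\dots,\hat\sigma_q$. It lies in $\sigma_q\subseteq M$, hence in $I$. For $x\in I$, the segment from $x$ to $x_0$ stays in the open simplex of $K'$ containing $x$, except possibly at $x_0$. That open simplex is contained in $I$. So $I$ is star-shaped about $x_0$.

Finally, each $\sigma\in P$ lies in some $B_l$. Since $B_l$ is open in $M$ and is a union of open simplices, it contains every $\tau\in P$ having $\sigma$ as a face. Hence it contains $\{\lambda_\sigma>0\}$.
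\end{proof}

\section{A Siegel set yields a weak $E\mathcal Z$-structure.}\label{sec-compactification}

\subsection{The general statement}

\begin{theo}\label{general}
Let $M$ be a contractible space with a semialgebraic tower $(M_k)$. Let $G$ be a countable group acting definably on $M$, with a Siegel set. Then $G$ has a weak $E\mathcal Z$-structure $(\overline Y,Z)$, and $\dim\overline Y\le\sup_k\dim M_k$.
\end{theo}

\begin{proof}
Let $O$ be a Siegel set, and let $S=\{g\in G\mid gO\cap O\ne\emptyset\}$.

\medskip
\noindent\textbf{Step 1:} \textit{An equivariant partition of unity.}
Write $O=p_k^{-1}(O')$ with $O'$ semialgebraic. The set $O'=s_k^{-1}(O)$ is open. Let $\psi(x)$ be the distance from $p_k(x)$ to $M_k\setminus O'$, or let $\psi=1$ if that set is empty. Then $\psi$ is definable and $\{\psi>0\}=O$. The translates of $O$ form a locally finite cover of $M$, so the functions
\begin{equation}\label{phi}
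\phi_g(x)=\frac{\psi(g^{-1}x)}{\sum_{h\in G}\psi(h^{-1}x)}\qquad(g\in G)
\end{equation}
are continuous. They have sum $1$ and are permuted by $G$. On $O$, only the terms with $h\in S$ contribute to the denominator, and outside $O$ we have $\phi_1=0$. Hence $\phi_1$ is definable, and so is every $\phi_g$.

\medskip
\noindent\textbf{Step 2:} \textit{The compactification.}
Let $\cala_0=\{\phi_g\mid g\in G\}$. Given $\cala_n$, apply Lemma~\ref{good} to each of its finite subsets and to each rational $\varepsilon>0$. Let $\cala_{n+1}$ consist of $\cala_n$, the resulting functions, and all their $G$-translates. The union $\cala$ of the sets $\cala_n$ is a countable $G$-invariant set of definable functions. Let
\[
\iota:M\to[0,1]^{\cala},\qquad\iota(x)=(f(x))_{f\in\cala},
\]
and let $\overline Y$ be the closure of $\iota(M)$. This is a compact metrizable space, and we fix a metric on it. The group $G$ acts on $\overline Y$ by permuting coordinates, and $\iota$ is equivariant. We regard each $f\in\cala$ as a coordinate function on $\overline Y$. Define
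\[
Y=\{y\in\overline Y\mid\phi_g(y)>0\text{ for some }g\in G\},\qquad Z=\overline Y\setminus Y.
\]
The set $Y$ is open and $G$-invariant, and it contains $\iota(M)$.

\medskip
\noindent\textbf{Step 3:} \textit{The action on $Y$ is proper and cocompact.}
The translates of the open set $W=\{\phi_1>0\}\subseteq\overline Y$ cover $Y$. If $gW$ meets $W$, then their intersection meets the dense set $\iota(M)$, so $g\in S$. Every compact subset of $Y$ is covered by finitely many translates of $W$. Hence the action is proper.

The equality $\sum_{g\in S}\phi_g=1$ holds on $\iota(O)$, which is dense in $W$, so it holds on $W$. Thus at every point of $Y$ some $\phi_g$ is at least $1/|S|$. The translates of the compact set $\{\phi_1\ge1/|S|\}\subseteq Y$ therefore cover $Y$.

\medskip
\noindent\textbf{Step 4:} \textit{The space $\overline Y$ is an AR, and $Z$ is a $Z$-set.}
Let $\delta>0$. There are $f_1,\dots,f_m\in\cala$ and a rational $\varepsilon>0$ such that every subset of $\overline Y$ on which each $f_j$ varies by at most $\varepsilon$ has diameter less than $\delta$. Let $(\lambda_i)$ be a corresponding good partition of unity in $\cala$, and set $U_i=\{\lambda_i>0\}\subseteq\overline Y$.

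Since $\iota(M)$ is dense, the open sets $U_i$ cover $\overline Y$ and have diameter less than $\delta$. For the same reason, every nonempty intersection of sets $U_i$ has nonempty preimage under $\iota$, and this preimage is contractible. By Proposition~\ref{criterion}, the space $\overline Y$ is an AR and there is a homotopy $H_t$ from the identity such that $H_t(\overline Y)\subseteq\iota(M)\subseteq Y$ for $t>0$. So $Z$ is a $Z$-set.

Finally, if $\dim M_k\le d$ for all $k$, then these arbitrarily fine covers have multiplicity at most $d+1$. Hence $\dim\overline Y\le d$.
\end{proof}

\subsection{Proofs of Theorems~\ref{main-out} and~\ref{main-arith}}

\begin{proof}[Proof of Theorem~\ref{main-out}]
The cone $\calm$ is contractible. By Propositions~\ref{tower} and~\ref{siegel}, Theorem~\ref{general} provides a weak $E\mathcal Z$-structure $(\overline Y,Z)$ for $\Out(F_N)$.

By a theorem of Bestvina--Guirardel--Horbez \cite{BGH}, the group $\Out(F_N)$ has a topologically amenable action on a compact space $\Omega$. As the group is countable, $\Omega$ can be taken metrizable. It is infinite, because the group is not amenable. The action on the space $\mathrm{Prob}(\Omega)$ of probability measures is again amenable \cite[Section 3]{Hig}, and this space is a Hilbert cube by Keller's theorem \cite{Kel}.

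With the diagonal action, the pair $(\overline Y\times\mathrm{Prob}(\Omega),Z\times\mathrm{Prob}(\Omega))$ still satisfies (1)--(3). The action is amenable, since it has an amenable factor. The product of a compact AR with the Hilbert cube is a Hilbert cube, by Edwards' ANR theorem and the uniqueness of the compact contractible Hilbert cube manifold \cite{Cha}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-arith}]
Let $\mathbf G$ be the algebraic group. Realize $\mathbf G(\R)$ as a real algebraic group of matrices which is stable under transposition. The symmetric space is then the contractible semialgebraic set $M=\{gg^{\mathsf T}\mid g\in\mathbf G(\R)\}$, and $\Gamma$ acts on it by restrictions of linear maps.

By reduction theory \cite[\S13 and \S15]{Bor}, there is a finite union $O$ of $\mathbf G(\mathbb Q)$-translates of a classical Siegel set such that $\Gamma O=M$ and only finitely many $\Gamma$-translates of $O$ meet $O$. The Siegel set can be taken open and semialgebraic; see \cite[Section 2]{BKT}. Apply Theorem~\ref{general} to the constant tower on $M$.
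\end{proof}

\section{Cycles in the spine have fillings of linear multiplicity.}\label{sec-fill}

In this section $G=\Out(F_N)$, and all chains are finite with real coefficients. The norms $\|\cdot\|_1$ and $\|\cdot\|_\infty$ are the sum and the maximum of the absolute values of the coefficients. The spine $K_N$ is a contractible simplicial complex of dimension $2N-3$, on which $G$ acts properly and cocompactly \cite{CV}.

Let $O\subseteq\calm$ be the Siegel set of Proposition~\ref{siegel}, and define $\phi_g$ by \eqref{phi}. Let $P$ be the nerve of the cover $(gO)_{g\in G}$. The action of $G$ on $P$ is proper and cocompact. For an oriented simplex $\tau=[g_0,\dots,g_m]$ of $P$, consider Whitney's elementary form \cite{Whn}
\[
\omega_\tau=m!\sum_{i=0}^m(-1)^i\phi_{g_i}\,d\phi_{g_0}\wedge\dots\wedge\widehat{d\phi_{g_i}}\wedge\dots\wedge d\phi_{g_m}.
\]
On an affine simplex $\Delta:\Delta^m\to\calm$, only finitely many $\phi_g$ are nonzero, and they are Lipschitz. So we can set
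\[
I(\Delta)=\sum_\tau\Bigl(\int_\Delta\omega_\tau\Bigr)\tau\in C_m(P).
\]
Whitney's forms intertwine the simplicial coboundary with the exterior derivative. By Stokes' formula, $I$ is therefore a chain map from the complex $C^{\mathrm{aff}}_*(\calm)$ of affine chains to $C_*(P)$. It is equivariant and preserves the augmentation.

\begin{lemma}\label{bounded}
There is a constant $B$ such that $\|I(\Delta)\|_\infty\le B$ for every affine simplex $\Delta$ in $\calm$.
\end{lemma}

\begin{proof}
The complex $P$ has finitely many orbits of simplices, and $G$ permutes the affine simplices. As $0\le\phi_g\le1$, it is enough to fix $g_1,\dots,g_m$ and to bound, independently of $\Delta$, the integral of the absolute Jacobian of
\[
F_\Delta=(\phi_{g_1},\dots,\phi_{g_m})\circ\Delta:\Delta^m\to[0,1]^m.
\]
These $m$ functions factor through some linear map $p_k$. The maps $F_\Delta$ thus form a single semialgebraic family, parametrized by the images in $M_k$ of the vertices of $\Delta$. By uniform finiteness \cite[Chapter 3]{vdD}, the number of connected components of a fiber of $F_\Delta$ is bounded by some $B'$ independent of $\Delta$. For dimension reasons, almost every fiber is finite. The area formula then bounds the integral by $B'$.
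\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-fill}]
The complexes $C_*(K_N)$ and $C_*(P)$ consist of finitely generated projective $\R G$-modules, since the actions are cocompact with finite stabilizers. The complexes $C_*(K_N)$ and $C^{\mathrm{aff}}_*(\calm)$ are resolutions of $\R$. Hence there are equivariant augmentation-preserving chain maps
\[
s:C_*(K_N)\to C^{\mathrm{aff}}_*(\calm),\qquad r:C_*(P)\to C_*(K_N),
\]
and an equivariant chain homotopy $h$ on $C_*(K_N)$ with $\partial h+h\partial=\mathrm{id}-rIs$. By cocompactness, $s$ and $h$ are bounded for $\|\cdot\|_1$. Each simplex of $K_N$ occurs in $r(\tau)$ for boundedly many $\tau$, with bounded coefficients. So $r$ is bounded for $\|\cdot\|_\infty$.

Let $z$ be a cycle of positive dimension, and let $b$ be the affine cone on $s(z)$ from a point of $\calm$. Then $\partial b=s(z)$ and $\|b\|_1=\|s(z)\|_1$. The chain $c=rI(b)+h(z)$ satisfies $\partial c=z$. By Lemma~\ref{bounded},
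\[
\|c\|_\infty\le\bigl(B\,\|r\|\,\|s\|+\|h\|\bigr)\|z\|_1.\qedhere
\]
\end{proof}

\begin{rk}\label{necessary}
For $N\ge3$ and cycles of dimension $2N-4$, this inequality is forced by the existence of a contractible compactification $\overline K$ of $K_N$ satisfying Condition~(4). Indeed, such a cycle has a unique filling. Let $\sigma$ be an open simplex of top dimension. By the exact sequence of the pair $(\overline K,\overline K\setminus\sigma)$, the coefficient of $\sigma$ in the filling is obtained by evaluating a \v Cech class of $\overline K\setminus\sigma$ on the cycle. This class is pulled back under a map to a finite complex. By (4), that map has a simplicial approximation on some iterated barycentric subdivision of $K_N\setminus\sigma$. So the class is represented there by a bounded cocycle. Since there are finitely many orbits of simplices $\sigma$, the inequality follows.
\end{rk}

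\appendix
\section{Recognizing an AR from good covers}

The following criterion replaces the one in \cite[Appendix B]{BH}. Its hypothesis on intersections makes a bound on the dimension unnecessary. The proof is a classical nerve argument.

\begin{prop}\label{criterion}
Let $X$ be a compact metric space, and let $\iota:M\to X$ be a continuous map from a contractible space. Assume that $X$ has finite open covers of arbitrarily small mesh in which every nonempty intersection of members has contractible preimage under $\iota$. Then $X$ is an AR, and there is a homotopy $H_t:X\to X$ such that $H_0=\mathrm{id}$ and $H_t(X)\subseteq\iota(M)$ for all $t>0$.
\end{prop}

\begin{proof}
Choose such covers $\calu_n$, for $n\ge1$, with mesh $\delta_n\to0$ and with $\calu_{n+1}$ refining $\calu_n$. Let $N_n$ be the nerve of $\calu_n$. For a simplex $\tau$ of $N_n$, let $U_\tau$ be the corresponding intersection. For $x\in X$, let $\tau_n(x)$ be the closed simplex spanned by all members of $\calu_n$ containing $x$. A partition of unity gives a map $\pi_n:X\to N_n$ with $\pi_n(x)\in\tau_n(x)$.

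The simplices of the barycentric subdivision of $N_n$ are the chains $\tau_0<\dots<\tau_q$. There is a map $j_n:N_n\to M$ that sends each such simplex into $\iota^{-1}(U_{\tau_0})$. It is built by induction on skeleta: these sets are contractible, and they only get smaller when one passes to a face. If $\tau_0$ is a face of $\tau_n(x)$, then $x\in U_{\tau_0}$. Hence
\begin{equation}\label{close}
d(\iota j_n(y),x)\le\delta_n\qquad\text{for all }y\in\tau_n(x).
\end{equation}

Put $u_n=j_n\pi_n:X\to M$. We claim that there is a homotopy in $M$ from $u_n$ to $u_{n+1}$ such that the $\iota$-image of the track of each point $x$ stays within $\delta_n$ of $x$.

For each $V\in\calu_{n+1}$, choose $\rho(V)\in\calu_n$ containing $V$. Let $\rho':N_{n+1}\to N_n$ be the induced simplicial map between barycentric subdivisions. Both $\pi_n(x)$ and $\rho'\pi_{n+1}(x)$ lie in $\tau_n(x)$. Composing the linear homotopy between them with $j_n$ joins $u_n$ to $j_n\rho'\pi_{n+1}$. This homotopy satisfies the required estimate by \eqref{close}.

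Next, both $j_n\rho'$ and $j_{n+1}$ send the simplex $\tau_0<\dots<\tau_q$ into the contractible set $\iota^{-1}(U_{\rho(\tau_0)})$. By induction on skeleta, they are homotopic through maps with this property. If $\tau_0$ is a face of $\tau_{n+1}(x)$, then $x\in U_{\rho(\tau_0)}$. So precomposing this homotopy with $\pi_{n+1}$ joins $j_n\rho'\pi_{n+1}$ to $u_{n+1}$, again with the required estimate. This proves the claim.

Set $H_0=\mathrm{id}$ and $H_{1/n}=\iota u_n$, and interpolate using the homotopies of the claim composed with $\iota$. Since $\delta_n\to0$, the homotopy $H$ is continuous at $t=0$. It takes values in $\iota(M)$ for $t>0$.

Its restrictions to the intervals $[0,1/n]$ are arbitrarily small homotopies from the identity to maps that factor through finite complexes. By Hanner's domination theorem \cite{Han}, this implies that $X$ is an ANR. The map $H_1$ factors through $M$, so $X$ is contractible. Hence $X$ is an AR.
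\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{BKT} B. Bakker, B. Klingler and J. Tsimerman, \emph{Tame topology of arithmetic quotients and algebraicity of Hodge loci}, J. Amer. Math. Soc. \textbf{33} (2020).

\bibitem{Bes} M. Bestvina, \emph{Local homology properties of boundaries of groups}, Michigan Math. J. \textbf{43} (1996).

\bibitem{BF} M. Bestvina and M. Feighn, \emph{The topology at infinity of $\Out(F_n)$}, Invent. Math. \textbf{140} (2000).

\bibitem{BGH} M. Bestvina, V. Guirardel and C. Horbez, \emph{Boundary amenability of $\Out(F_N)$}, arXiv:1705.07017.

\bibitem{BH} M. Bestvina and C. Horbez, \emph{A compactification of outer space which is an absolute retract}, arXiv:1512.02893.

\bibitem{BM} M. Bestvina and G. Mess, \emph{The boundary of negatively curved groups}, J. Amer. Math. Soc. \textbf{4} (1991).

\bibitem{Bor} A. Borel, \emph{Introduction aux groupes arithm\'etiques}, Hermann, 1969.

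\bibitem{BS} A. Borel and J.-P. Serre, \emph{Corners and arithmetic groups}, Comment. Math. Helv. \textbf{48} (1973).

\bibitem{Bru} G. Brumfiel, \emph{The real spectrum compactification of Teichm\"uller space}, Contemp. Math. \textbf{74} (1988).

\bibitem{Cha} T. Chapman, \emph{Lectures on Hilbert cube manifolds}, CBMS Regional Conference Series \textbf{28}, 1976.

\bibitem{CV} M. Culler and K. Vogtmann, \emph{Moduli of graphs and automorphisms of free groups}, Invent. Math. \textbf{84} (1986).

\bibitem{DD} W. Dicks and M. Dunwoody, \emph{Groups acting on graphs}, Cambridge University Press, 1989.

\bibitem{Dra} A. Dranishnikov, \emph{On Bestvina--Mess formula}, Contemp. Math. \textbf{394} (2006).

\bibitem{vdD} L. van den Dries, \emph{Tame topology and o-minimal structures}, Cambridge University Press, 1998.

\bibitem{DMS} M. Durham, Y. Minsky and A. Sisto, \emph{Asymptotically CAT(0) spaces, Z-structures, and the Farrell--Jones Conjecture}, preprint, 2025.

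\bibitem{FL} F. T. Farrell and J.-F. Lafont, \emph{EZ-structures and topological applications}, Comment. Math. Helv. \textbf{80} (2005).

\bibitem{FG} J. Fernando and J. Gamboa, \emph{On the semialgebraic Stone--\v Cech compactification of a semialgebraic set}, Trans. Amer. Math. Soc. \textbf{364} (2012).

\bibitem{Geo} R. Geoghegan, \emph{Topological methods in group theory}, Springer, 2008.

\bibitem{Gol} B. Goldfarb, \emph{Novikov conjectures for arithmetic groups with large actions at infinity}, $K$-Theory \textbf{11} (1997).

\bibitem{GH} R. Gomory and T. C. Hu, \emph{Multi-terminal network flows}, J. Soc. Indust. Appl. Math. \textbf{9} (1961).

\bibitem{Gui} C. Guilbault, \emph{Weak $\mathcal Z$-structures for some classes of groups}, arXiv:1302.3908.

\bibitem{Ham} U. Hamenst\"adt, \emph{A $\mathcal Z$-structure for the mapping class group}, preprint, 2025.

\bibitem{HM} M. Handel and L. Mosher, \emph{Lipschitz retraction and distortion for subgroups of $\Out(F_n)$}, Geom. Topol. \textbf{17} (2013).

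\bibitem{Han} O. Hanner, \emph{Some theorems on absolute neighborhood retracts}, Ark. Mat. \textbf{1} (1951).

\bibitem{Hig} N. Higson, \emph{Bivariant $K$-theory and the Novikov conjecture}, Geom. Funct. Anal. \textbf{10} (2000).

\bibitem{Kap} I. Kapovich, \emph{The frequency space of a free group}, Internat. J. Algebra Comput. \textbf{15} (2005).

\bibitem{Kel} O.-H. Keller, \emph{Die Homoiomorphie der kompakten konvexen Mengen im Hilbertschen Raum}, Math. Ann. \textbf{105} (1931).

\bibitem{RVW} A. Roig, E. Ventura and P. Weil, \emph{On the complexity of the Whitehead minimization problem}, Internat. J. Algebra Comput. \textbf{17} (2007).

\bibitem{Whi} J. H. C. Whitehead, \emph{On equivalent sets of elements in a free group}, Ann. of Math. \textbf{37} (1936).

\bibitem{Whn} H. Whitney, \emph{Geometric integration theory}, Princeton University Press, 1957.

\end{thebibliography}

\end{document}
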